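\documentclass[runningheads,a4paper]{llncs}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{stmaryrd}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lift}[2]{\llbracket #1\rrbracket_{#2}}
\newcommand{\cn}[2]{\|#1\|_{(#2)}}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\mainmatter

\title{On the Total Variation Distance between Structured and Unstructured Probabilistic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Total Variation between Structured and Unstructured Circuits}
\institute{}
\maketitle

\begin{abstract}
This work gives a fully polynomial randomised approximation scheme for the total variation distance between two probabilistic circuits, only one of which is structured. The other may be any \emph{decision circuit}: a model with latent states in which the order and the grouping of the variables depend on the values already read. Free binary decision diagrams, decision-DNNFs and cutset networks are special cases. Earlier schemes require the two models to decompose the variables in the same way. The proof rewrites the difference of the circuits, however small it is, as a sum of local defects among which there is only polynomial cancellation. The result has two main applications: firstly, it compares a hidden Markov or latent tree model with a model of unrelated, even context-dependent, shape; secondly, it approximately counts the inputs on which a decision-DNNF and an ordered binary decision diagram disagree.
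\end{abstract}

\section{Introduction}

A distribution over many variables is usually stored in a compact form, and the same distribution can be stored in very different ways. A hidden Markov model reads its variables in a fixed order. A decision diagram or a cutset network chooses what to read next from what it has seen so far. When one such model is learned, compiled or compressed from another, one wants to know their total variation distance, which is the largest error that the replacement causes in the probability of an event. Since the models are meant to be close, the useful guarantee is a \emph{relative} error. Plain sampling does not provide it, because the models may differ only on exponentially rare outcomes.

Bhattacharyya, Cormode, Fu and Meel \cite{BCFM26} recently gave a fully polynomial randomised approximation scheme (FPRAS) for two \emph{structured} circuits that split the variables along a common tree. The common tree is essential to their method, which treats the two circuits as one. Removing it is posed as an open problem in \cite{Fu26}, already for two latent tree Ising models. For circuits that follow no fixed tree at all, we know of no relative approximation.

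In this paper we show that it is enough for \emph{one} of the circuits to be structured. The other can be an arbitrary decision circuit, whose decomposition changes with the values of the variables (Theorem~\ref{thm:main}). The two circuits need have nothing in common, both may have latent states and signed weights, and the running time is polynomial in the bit model. The case of two different trees is included. The theorem goes well beyond that case, since decision circuits can be exponentially smaller than structured circuits on any tree.

One consequence concerns Boolean functions. Fortune, Hopcroft and Schmidt \cite{FHS78} showed that equivalence of a free and an ordered binary decision diagram is decidable in polynomial time, whereas containment is coNP-complete. We obtain a quantitative form of their equivalence test: the number of inputs on which the diagrams disagree has an FPRAS.

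\smallskip
\noindent\textbf{Related Work. }
The relevant literature has two branches: approximation of distances, and exact comparison of programs with different variable orders.

In the first branch, computing the distance exactly is \#P-hard for product distributions \cite{BGM23}. Relative approximations are known for product distributions \cite{FGJW23}, Markov chains \cite{FLL24}, Bayesian networks on a common graph with tractable inference \cite{BGM24}, and mixtures with boundedly many components \cite{FFYZ26,Fu26}. The closest work is \cite{BCFM26}, which covers all mixtures of products and structured circuits on a common tree. Our Theorem~\ref{thm:coreset} adapts its bottom-up compression to decision circuits. Structured circuits can sometimes be moved to a common tree \cite{ZWAV25}, but for decision circuits this can take exponential size (Section~\ref{sec:case}).

In the second branch, \cite{BCW80} gives a randomised equivalence test for free diagrams. The deterministic tests of \cite{FHS78}, and of \cite{GKST17} for sums of algebraic branching programs, check whether relations among the restrictions of one program also hold in the other. We borrow this idea, and measure by how much the relations fail. Rebuilding a tensor from a few of its restrictions is the principle of cross approximation \cite{OT10,BGK13}. The new ingredient is Theorem~\ref{thm:decomp}, which controls the resulting errors in the $\ell_1$ norm with no assumption on conditioning.

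\smallskip
\noindent\textbf{Structure of this article. }
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:coresets} treats single circuits and sums with little cancellation. Section~\ref{sec:main} presents the main result, Section~\ref{sec:appl} applies it, and Section~\ref{sec:case} works out an example. Section~\ref{sec:other} discusses more general circuits. The longer proofs are in the Appendix.

\section{Preliminaries}
\label{sec:prelim}

The variables are indexed by $[n]$ and take values in a finite alphabet $\Sigma$. For $S\subseteq[n]$ and $f:\Sigma^S\to\R$ we write $\|f\|_1=\sum_y|f(y)|$, so that $\dtv(P,Q)=\frac12\|P-Q\|_1$ for distributions. An FPRAS returns a value within a factor $1\pm\varepsilon$ of its target with probability at least $2/3$, in time polynomial in the input length and $1/\varepsilon$.

\subsection{Decision Circuits}

\begin{definition}[Syntax]
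A \emph{decision circuit} is a finite acyclic graph with one source, the root. Each node $r$, called a \emph{region}, has a scope $S_r\subseteq[n]$ and a width $w_r\geq1$, and is of one of three kinds.
\begin{itemize}
\item The \emph{terminal} $\bot$ has empty scope and width one.
\item A \emph{read region} has a variable $i\in S_r$ and, for each $a\in\Sigma$, a child $r_a$ with scope $S_r\setminus\{i\}$ and a rational $w_r\times w_{r_a}$ matrix $M_a$.
\item A \emph{product region} has two children $r',r''$, whose scopes are non-empty and partition $S_r$, and a rational bilinear map $B:\R^{w_{r'}}\times\R^{w_{r''}}\to\R^{w_r}$.
\end{itemize}
All maps are given entry by entry, in binary.
\end{definition}

\begin{definition}[Semantics]
Region $r$ computes $g_r:\Sigma^{S_r}\to\R^{w_r}$, where
\[
g_\bot=1,\qquad g_r(a,y)=M_a\,g_{r_a}(y),\qquad g_r(y',y'')=B\big(g_{r'}(y'),g_{r''}(y'')\big)
\]
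for the three kinds respectively. The circuit has the scope of its root and computes the function of its root. It is \emph{scalar} if the root has width one.
\end{definition}

The coordinates of $g_r$ play the role of latent states. The children $r_a$ of a read region may decompose the remaining variables in unrelated ways, and regions may be shared.

\begin{definition}[Structured circuit]
A \emph{v-tree} is a rooted binary tree whose leaves are distinct variables. A circuit \emph{respects} a v-tree $T$ if its non-terminal regions are the nodes of $T$, the leaves being read regions and the other nodes product regions. A circuit is \emph{structured} if it respects some v-tree.
\end{definition}

Let $T$ be a v-tree on $[n]$. We call a circuit with scope $S\neq\emptyset$ \emph{$T$-structured} if it respects the v-tree obtained from $T$ by deleting the leaves outside $S$ and suppressing nodes with one child.

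\begin{lemma}
\label{lem:closure}
The following operations take polynomial time on $T$-structured circuits, and produce $T$-structured circuits: fixing some but not all of the variables; stacking functions with a common scope into one vector; applying a linear map to the output; and forming $\varphi'(y')\otimes\varphi''(y'')$ for functions with disjoint scopes.
\end{lemma}

\noindent\textbf{Models in related work. }
A smooth structured-decomposable probabilistic circuit in the sense of \cite{BCFM26} is a structured circuit: the gates with a given scope form one region. This covers hidden Markov models over a finite horizon, latent tree models and mixtures of products. Free binary decision diagrams and decision-DNNFs \cite{OD14} become decision circuits of width one once dummy reads are inserted for skipped variables. A cutset network \cite{RKG14} is a tree of read regions with a different structured circuit under each branch.

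\subsection{Contexts}

Fix a scalar decision circuit $P$ with scope $[n]$. The \emph{parse tree} of $x\in\Sigma^n$ starts at the root, continues from a read region to $r_{x_i}$, and from a product region to both children. Scopes in this tree are strictly nested or disjoint, so a non-terminal region $r$ occurs at most once. Whether it occurs depends only on the variables read above it, and these lie outside $S_r$.

\begin{definition}[Contexts and lifts]
For a non-terminal region $r$, let $C_r$ be the set of assignments $c$ to $[n]\setminus S_r$ for which $r$ occurs in the parse tree. For $c\in C_r$, composing the maps on the path from the root to $r$, with the values of the siblings substituted, gives a vector $k_r(c)\in\R^{w_r}$ such that
\[
P(c,y)=\ip{k_r(c)}{g_r(y)}\qquad\text{for all }y\in\Sigma^{S_r}.
\]
The \emph{lift} of $\varphi:\Sigma^{S_r}\to\R^{w_r}$ is the function $\lift{\varphi}{r}$ on $\Sigma^n$ that equals $\ip{k_r(c)}{\varphi(y)}$ at $(c,y)$ if $c\in C_r$, and is zero otherwise. We put $\cn{\varphi}{r}=\|\lift{\varphi}{r}\|_1$.
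\end{definition}

\begin{lemma}
\label{lem:lift}
From $P$, $r$ and a decision circuit for $\varphi$, one can compute a decision circuit for $\lift{\varphi}{r}$ in polynomial time. Its graph and read variables do not depend on the matrices and bilinear maps of $\varphi$.
\end{lemma}

\section{Coresets for Decision Circuits}
\label{sec:coresets}

In this section we deal with one circuit at a time. Its exponentially many inputs can be replaced by a short weighted list that preserves the norm of every combination of its outputs.

\begin{definition}[Coreset]
A \emph{coreset} of $g:\Sigma^S\to\R^w$ is a function $\omega:\Sigma^S\to\R_{\geq0}$ such that, for all $z\in\R^w$,
\[
\tfrac12\,\|\ip zg\|_1\ \leq\ \sum_y\omega(y)\,|\ip z{g(y)}|\ \leq\ 2\,\|\ip zg\|_1 .
\]
\end{definition}

\begin{theorem}
\label{thm:coreset}
Given a decision circuit for $g$ and $\beta\in(0,1/2)$, a randomised algorithm computes, in time polynomial in the circuit length and $\log(1/\beta)$, non-negative rational weights $\omega$ with polynomial support, such that
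\begin{enumerate}
\item[(a)] $\E\,\omega(y)\leq1$ for every $y$, and
\item[(b)] $\omega$ is a coreset of $g$ with probability at least $1-\beta$.
\end{enumerate}
\end{theorem}

Property (a) does not refer to $g$. We will use it to bound the effect of the sample on a second, unrelated circuit.

\subsection{Application to Sums with Little Cancellation}

A sum of decision circuits with different graphs need not have a small decision circuit. Its norm can still be estimated, with an error proportional to the total norm of the summands, in the manner of Karp, Luby and Madras \cite{KLM89}.

\begin{theorem}
\label{thm:sum}
Given scalar decision circuits $u_1,\dots,u_J$ with scope $[n]$ and $\theta\in(0,1)$, a randomised algorithm computes, in time polynomial in the input length and $1/\theta$, a number that is within $\theta\sum_j\|u_j\|_1$ of $\|\sum_ju_j\|_1$ with probability at least $9/10$.
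\end{theorem}

Applied directly to $Q-P$, this gives only an additive approximation. We need to write $Q-P$ as a different sum, whose terms are not much larger than $Q-P$ itself.

\section{One Structured Circuit Suffices for Relative Approximation}
\label{sec:main}

Throughout this section $P$ is a scalar decision circuit and $Q$ is a scalar structured circuit, both with scope $[n]$. We write $T$ for the v-tree of $Q$ and $D=\|Q-P\|_1$. The next theorem turns any upper bound on $D$ into a decomposition at the scale of that bound.

\begin{theorem}[Decomposition into local defects]
\label{thm:decomp}
Given $P$, $Q$ and rationals $U>0$ and $\varepsilon\in(0,1)$, a randomised polynomial-time algorithm computes scalar decision circuits $u_1,\dots,u_J$ and a number $\Gamma$, bounded by a polynomial in $1/\varepsilon$ and the lengths of $P$ and $Q$, with the following property. If $D\leq U$, then with probability at least $4/5$
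\[
\Big\|\,Q-P-\sum_ju_j\,\Big\|_1\leq\varepsilon U
\qquad\text{and}\qquad
\sum_j\|u_j\|_1\leq\Gamma U .
\]
\end{theorem}

\begin{proof}[Sketch]
The full proof is in Appendix~\ref{app:decomp}. Suppose first that $P=Q$. The restrictions $P(c,\cdot)$ with $c\in C_r$ are combinations of the coordinates of $g_r$, so a few of them determine all of $g_r$ that affects the output. They are also restrictions of $Q$, and hence $T$-structured. Every region of $P$ thus has a $T$-structured copy $q_r$.

If $P\neq Q$, we build the copies in the same way, from a coreset of contexts. They now violate the equations of $P$. The violation at a product region is $q_r-B(q_{r'},q_{r''})$. This is a \emph{single} $T$-structured function, so Theorem~\ref{thm:coreset} handles all the cancellation inside it. To first order, $Q-P$ is the sum of the lifted violations.

The difficulty lies in the second-order terms, where the errors of two siblings multiply. In a direction in which $P$ has little mass, the copy can have a large relative error, and such errors compound along the circuit. We therefore use a regularised inverse, which copies only the directions whose mass exceeds a threshold $\tau$, polynomially larger than $U$. The other directions are kept as a remainder $p_r$, in the shape of $P$. The error $e_r=q_r+p_r-g_r$ then has lifted norm at most $\mathrm{poly}\cdot U$, and relative size at most $\mathrm{poly}\cdot U/\tau$ in \emph{every} direction. The products of errors have total norm at most $\mathrm{poly}\cdot U^2/\tau\leq\varepsilon U$, and we discard them. The remainders add terms of norm at most $\mathrm{poly}\cdot\tau$, which we keep. \qed
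\end{proof}

The main result follows by lowering $U$ until it meets $D$.

\begin{theorem}
\label{thm:main}
There is an FPRAS for $\|P-Q\|_1$, where $P$ is a scalar decision circuit and $Q$ is a scalar structured circuit with the same scope. In particular, there is an FPRAS for $\dtv(P,Q)$ when both compute probability distributions.
\end{theorem}

\begin{proof}
Suppose $D\leq U$ and let $\gamma\in(0,1)$. Apply Theorem~\ref{thm:decomp} with accuracy $\gamma/2$, and then Theorem~\ref{thm:sum} with $\theta=\gamma/(2\Gamma)$. The result is within $\gamma U$ of $D$ with probability at least $\frac45\cdot\frac9{10}>\frac23$. Taking a median of repetitions makes the failure probability as small as we wish, at logarithmic cost.

Each value of a circuit is a sum of products in which every entry of its maps occurs at most once. Hence we can compute a polynomially bounded integer $b$ such that $D=0$ or $2^{-b}\leq D\leq2^b$. Start with $U=2^b$ and repeat the following round. If $U<2^{-b}$, return $0$. Otherwise estimate $D$ to within $U/8$.
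\begin{itemize}
\item If the estimate is at most $3U/8$, then $D\leq U/2$. Halve $U$ and continue.
\item Otherwise $D>U/4$. Estimate $D$ to within $\varepsilon U/4\leq\varepsilon D$ and return the result.
\end{itemize}
At most $2b+2$ estimates are made, and we let each fail with probability at most $1/(6b+6)$. As long as none fails, $D\leq U$ is preserved and the answer is correct. \qed
\end{proof}

\section{Application to Latent Variable Models and Decision Diagrams}
\label{sec:appl}

We first consider probabilistic models, with rational parameters. The sum of a decision circuit over all inputs can be computed exactly from the bottom up, so the models may be given unnormalised.

\begin{corollary}
There is an FPRAS for $\dtv(P,Q)$ when
\begin{itemize}
\item $Q$ is a hidden Markov model over a finite horizon, a latent tree model, or a smooth structured-decomposable probabilistic circuit, and
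\item $P$ is any model of these kinds, with an unrelated order or tree, or a cutset network, or a decision-DNNF with non-negative weights.
\end{itemize}
\end{corollary}

In particular, the leaf marginals of two latent tree Ising models on different trees can be compared; a node of high degree is first split into copies of the same hidden spin. This answers the question of \cite{Fu26} with a randomised algorithm.

Theorem~\ref{thm:main} needs no normalisation, so it also applies to indicator functions.

\begin{corollary}
Let $A\subseteq\{0,1\}^n$ be given by a decision-DNNF, for instance a free binary decision diagram. Let $A'\subseteq\{0,1\}^n$ be given by an ordered binary decision diagram or a structured deterministic DNNF. There is an FPRAS for $|A\mathbin\triangle A'|$.
\end{corollary}

\begin{proof}
The indicator of $A$ is a decision circuit. The representation of $A'$ can be smoothed along its v-tree in polynomial time \cite{SVBA19}. By determinism, replacing $\vee$ by $+$ and $\wedge$ by $\times$ then gives a structured circuit for its indicator. Finally $|A\mathbin\triangle A'|=\|\ind_A-\ind_{A'}\|_1$. \qed
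\end{proof}

The two sides of the difference cannot be counted separately. Following \cite{FHS78}, let $A$ check each clause of a CNF formula on private copies of its variables, and let $A'$ accept when two copies of some variable differ. Both are small ordered diagrams, for different orders, and $|A\setminus A'|$ is the number of satisfying assignments. So this number has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.

\section{Case Study}
\label{sec:case}

\textbf{The Models. }
We use the shifted equality function, a standard example in the theory of decision diagrams \cite{W00}. Let $k=2^\ell$ with $\ell\geq1$. An outcome consists of an $\ell$-bit number $j$ and two words $x,y\in\{0,1\}^k$, indexed modulo $k$. Let $P'$ be uniform on the outcomes with $y_{i+j}=x_i$ for all $i$, and let $Q'$ be uniform on those with $y=x$. With $\mathcal U$ the uniform distribution and $\delta\in(0,1)$, put
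\[
P=(1-\delta)\,\mathcal U+\delta P',\qquad Q=(1-\delta)\,\mathcal U+\delta Q'.
\]
Reading $j$ and then $x_0,y_j,x_1,y_{1+j},\dots$ gives a decision circuit for $P$ with $O(k^2)$ regions of width at most three. The fixed order $j,x_0,y_0,x_1,y_1,\dots$ gives a structured circuit for $Q$ of the same width. Theorem~\ref{thm:main} therefore applies, in time polynomial in $k$, $1/\varepsilon$ and the length of $\delta$.

\medskip
\noindent\textbf{Failure of Restructuring. }
No choice of v-tree makes $P$ small.

\begin{theorem}
Every structured circuit for $P$ has a region of width at least $2^{4k/9}-1$.
\end{theorem}

\begin{proof}
Some node of the v-tree contains $t$ of the $2k$ variables of $x$ and $y$, where $2k/3\leq t\leq4k/3$. Say it contains $t_x$ variables of $x$ and $t_y$ of $y$. On average over $j$, the number of pairs $(x_i,y_{i+j})$ with exactly one member in this node is
\[
t-2t_xt_y/k\ \geq\ t-t^2/(2k)\ \geq\ 4k/9 .
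\]
Fix a $j$ that attains at least the average. View $P'$ as a matrix whose rows are the assignments inside the node. It contains a positive multiple of an identity matrix of order at least $2^{4k/9}$. Adding $\mathcal U$ changes the rank by at most one, and the rank is at most the width of the node. \qed
\end{proof}

\noindent\textbf{Analytical Value of the Distance. }
The supports of $P'$ and $Q'$ have $k2^k$ elements each, and share $2^{\gcd(j,k)}$ elements for each $j$. Hence
\[
\dtv(P,Q)=\delta\Big(1-\frac1k\sum_{j=0}^{k-1}2^{\gcd(j,k)-k}\Big),
\]
which is $5\delta/8$ for $k=4$. A sample from either model lands where the two differ with probability at most $\delta+2^{1-k}$. For $\delta=2^{-k}$, plain sampling thus needs exponentially many draws to see any difference.

\section{Other Classes of Circuits}
\label{sec:other}

In a decision circuit, the decomposition is selected by \emph{observed} values. A general smooth decomposable circuit may select it by a \emph{latent} choice. Such a circuit has non-negative univariate functions at its leaves, non-negative weighted sums of gates with equal scopes, and binary products of gates with disjoint scopes. For these circuits, structure on the other side does not help at all. The argument is an instance of a construction of Hrube\v s \cite{H20}.

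\begin{theorem}
If there is an FPRAS for the distance between a smooth decomposable circuit and the uniform distribution $\mathcal U$, then there is one for the distance between any two smooth decomposable circuits.
\end{theorem}

\begin{proof}
Write $f=P_1-P_2$ as a circuit with one negative weight, and delete wires of weight zero. For each gate $g$ we construct a constant $R_g>0$ and non-negative circuits for $R_g+g$ and $R_g-g$, with the scope of $g$. At a leaf take $R_g=1+\max|g|$. If $g=\sum_i\alpha_ig_i$, take $R_g=\sum_i|\alpha_i|R_{g_i}$ and use
\[
R_g\pm g=\sum_i|\alpha_i|\,\big(R_{g_i}\pm\operatorname{sgn}(\alpha_i)\,g_i\big).
\]
If $g=g_1g_2$, take $R_g=R_{g_1}R_{g_2}$ and use
\[
R_g\pm g=\tfrac12(R_{g_1}+g_1)(R_{g_2}\pm g_2)+\tfrac12(R_{g_1}-g_1)(R_{g_2}\mp g_2).
\]
By decomposability the constants have polynomial length. As $f$ sums to zero, $P=(R_f+f)/(R_f|\Sigma|^n)$ is a distribution, and $\dtv(P_1,P_2)=R_f|\Sigma|^n\,\dtv(P,\mathcal U)$. \qed
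\end{proof}

\section{Conclusions and Extensions}

We have shown that the total variation distance between a decision circuit and a structured circuit has an FPRAS, with no compatibility between the two. The structured circuit supplies a copy of each region of the decision circuit, and the local defects of these copies account for the difference with only polynomial cancellation. The exponents in the running time are large, and we have not tried to reduce them.

Our proof does not cover two decision circuits, because restrictions of one decision circuit need not share a decomposition. That case remains open, even for two free binary decision diagrams, as does the general problem of Section~\ref{sec:other}.

\newpage
\appendix

\section{Proofs of Lemmas~\ref{lem:closure} and~\ref{lem:lift}}

\begin{proof}[of Lemma~\ref{lem:closure}]
A linear map on the output is absorbed into the maps of the root. To stack functions, concatenate their vectors at every node and let the maps act blockwise. This works for any decision circuits with the same graph and read variables.

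When variables are fixed, a node all of whose variables are fixed becomes a constant vector. A product with one constant child is a linear image of its other child, and is merged with that child.

For the tensor product, let the scopes be $S'$ and $S''$, and consider the v-tree induced by $T$ on $S'\cup S''$. Regard each factor as a circuit on this tree. A node that misses the scope of the factor computes the constant $1$, and a node with one such child passes on the vector of the other. Now take the tensor product of the two vectors, and of the two maps, at every node. The widths multiply. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:lift}]
We add a region $t^*$ for each non-terminal region $t$ of $P$. Let $r^*$ be the root of the circuit for $\varphi$. For $t\neq r$, let $t^*$ be a copy of $t$ with the following changes.
\begin{itemize}
\item If $t$ is a read region and $S_r$ is contained in the scope of its children, replace every child $t_a$ by $t_a^*$.
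\item If $t$ is a product region and $S_r$ is contained in the scope of one child, replace that child by its starred version.
\item In all other cases, set the maps of $t^*$ to zero.
\end{itemize}
By induction, $t^*$ computes zero if $r$ is not in the parse tree below $t$, and otherwise computes $g_t$ with $\varphi$ in place of $g_r$. The starred root therefore computes $\lift\varphi r$. Unreachable regions are deleted. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:coreset}}

We use sensitivity sampling \cite{DDHKM09,LS10}, in a form that keeps all numbers short.

\begin{lemma}
\label{lem:rows}
Let $v_1,\dots,v_N\in\mathbb Q^w$ and $\delta,\beta'\in(0,1/2)$. In randomised time polynomial in the input length, $1/\delta$ and $\log(1/\beta')$ one can compute integers $\rho_i\in[0,N]$ with $\E\rho_i\leq1$, of which at most $\mathrm{poly}(w,1/\delta,\log(1/\beta'))$ are non-zero, such that with probability at least $1-\beta'$
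\[
(1-\delta)\sum_i|\ip z{v_i}|\leq\sum_i\rho_i|\ip z{v_i}|\leq(1+\delta)\sum_i|\ip z{v_i}|\qquad\text{for all }z .
\]
\end{lemma}

\begin{proof}
Put $\|z\|=\sum_i|\ip z{v_i}|$, and work modulo the kernel of this seminorm. Compute $\sigma_i=\max\{|\ip z{v_i}|:\|z\|\leq1\}$ by linear programming. By Auerbach's lemma there are unit vectors $z_1,\dots,z_d$, with $d\leq w$, such that every $z$ in the unit ball is a combination of them with coefficients in $[-1,1]$. Hence $\sum_i\sigma_i\leq\sum_i\sum_j|\ip{z_j}{v_i}|\leq w$.

Let $K$ be an integer, chosen below. Let $\pi_i$ be $\min\{1,\max\{K\sigma_i,1/N\}\}$ rounded up to a power of $1/2$, so that $\sum_i\pi_i\leq2(Kw+1)$. Independently, set $\rho_i=1/\pi_i$ with probability $\pi_i$ and $\rho_i=0$ otherwise. If more than $4(Kw+1)$ of them are non-zero, reset all to zero. By the Chernoff bound this has probability $e^{-\Omega(K)}$.

Let $\|z\|'=\sum_i\rho_i|\ip z{v_i}|$, before any reset, and fix $z$ with $\|z\|=1$. The mean of $\|z\|'$ is $1$. Its terms with $\pi_i=1$ are deterministic, and the others are independent and lie in $[0,1/K]$. So it deviates from $1$ by more than $\delta/4$ with probability at most $2e^{-\Omega(K\delta^2)}$. The unit sphere has a $\delta/4$-net of size at most $(9/\delta)^w$. For a suitable $K=O(\delta^{-2}(w\log(1/\delta)+\log(1/\beta')))$, with probability at least $1-\beta'$ there is no reset and no such deviation on the net.

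In that case the maximum $\mu$ of $\|\cdot\|'$ on the sphere satisfies $\mu\leq1+\delta/4+\mu\delta/4$, so $\mu\leq1+\delta$. The minimum is at least $1-\delta/4-\mu\delta/4\geq1-\delta$. \qed
\end{proof}

\noindent\textbf{Main Proof. }
Let the circuit have $n$ variables and $s$ non-terminal regions. Put $\delta=1/(4n)$ and $\beta'=\beta/s$. As in \cite{BCFM26}, we compute weights $\omega_r$ from the bottom up, starting with $\omega_\bot=1$. At a read region and at a product region, respectively, define
\[
\tilde\omega_r(a,y)=\omega_{r_a}(y),\qquad\tilde\omega_r(y',y'')=\omega_{r'}(y')\,\omega_{r''}(y'').
\]
Apply Lemma~\ref{lem:rows}, with fresh randomness, to the vectors $\tilde\omega_r(y)g_r(y)$ for $y$ in the support of $\tilde\omega_r$, and put $\omega_r(y)=\rho_y\tilde\omega_r(y)$. All supports have polynomial size. Each weight is a product of at most $2n$ polynomially bounded integers, and each $g_r(y)$ has polynomial length, so the running time is polynomial.

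For (a), the children of a product region have disjoint scopes, and so have no non-terminal descendant in common. Their weights are therefore independent, and $\E\,\omega_r(y)\leq1$ follows by induction.

For (b), suppose that all $s$ applications of the lemma succeed. We claim that $\omega_r$ preserves every $\|\ip z{g_r}\|_1$ up to a factor between $(1-\delta)^{2|S_r|-1}$ and $(1+\delta)^{2|S_r|-1}$. At a read region, $\ip z{g_r(a,\cdot)}$ is a linear form in $g_{r_a}$, so the bound for the child applies for each $a$. At a product region, $\ip z{g_r(y',y'')}$ is a linear form in $g_{r'}$ when $y''$ is fixed, and conversely, so the bounds for the two children apply one after the other. The sampling at $r$ contributes one more factor, which proves the claim. Finally $(1-\delta)^{2n}\geq1/2$ and $(1+\delta)^{2n}\leq2$. \qed

\section{Proof of Theorem~\ref{thm:sum}}

That rough estimates for all prefixes can be turned into accurate ones goes back to \cite{SJ89}. We use the standard particle method \cite{DM04}.

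\begin{proof}
For a prefix $v\in\Sigma^t$, with $x$ ranging over its extensions to $\Sigma^n$, let
\[
Z(v)=\sum_x\Big|\sum_ju_j(x)\Big|,\qquad Z^+(v)=\sum_x\sum_j|u_j(x)|\ \geq Z(v).
\]
Setting to zero the matrices $M_a$ that disagree with $v$ restricts a decision circuit to these extensions. So Theorem~\ref{thm:coreset} yields $h(v)$ with $Z^+(v)\leq h(v)\leq4Z^+(v)$, with failure probability at most $1/(100(n+1)|\Sigma|^n)$, in polynomial time. We compute $h(v)$ when it is first needed and store it. For the analysis, all values are drawn in advance. They are all correct with probability at least $0.99$, and we condition on any such outcome.

Let $N=\lceil200n/\theta^2\rceil$. We maintain weights $W_t$ on $\Sigma^t$, starting with $W_0=1$. Given $W_t$, put $\tilde W(va)=W_t(v)$ and $H_t=\sum_{v'}\tilde W(v')h(v')$. If $H_t=0$, put $W_{t+1}=0$. Otherwise draw $N$ prefixes $v'\in\Sigma^{t+1}$ independently, with probabilities $\tilde W(v')h(v')/H_t$, and let each draw add $H_t/(Nh(v'))$ to $W_{t+1}(v')$.

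Put $X_t=\sum_vW_t(v)Z(v)$ and $Y_t=\sum_vW_t(v)Z^+(v)$. Both are martingales, because $Z$ and $Z^+$ are additive over one-letter extensions and vanish where $h$ does. Given the past, the variance of $X_{t+1}$ and that of $Y_{t+1}$ are at most
\[
\frac{H_t}N\sum_{v':\,h(v')>0}\tilde W(v')\frac{Z^+(v')^2}{h(v')}\ \leq\ \frac{4Y_t^2}N .
\]
Hence $\E Y_t^2\leq(1+4/N)^tY_0^2\leq3Y_0^2$ and $\operatorname{Var}X_n\leq12nY_0^2/N$. By Chebyshev's inequality, $|X_n-X_0|\leq\theta Y_0$ with probability at least $0.94$. Here $X_0=\|\sum_ju_j\|_1$ and $Y_0=\sum_j\|u_j\|_1$. We output $X_n$, which is computed by evaluating the circuits at no more than $N$ points.

The quotient $H_{t+1}/H_t$ is $1/N$ times a sum of at most $N|\Sigma|$ ratios of values of $h$, so all numbers have polynomial length. The draws are made from fair bits by rejection, with a cut-off that fails with probability at most $0.01$ in total. \qed
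\end{proof}

\section{Proof of Theorem~\ref{thm:decomp}}
\label{app:decomp}

Let $P$ have $s$ non-terminal regions, and call a region \emph{inner} if it is neither the terminal nor the root. Given functions $\varphi_t$ on the children $t$ of $r$, write $F_r(\varphi)$ for the result of the operation at $r$:
\[
F_r(\varphi)(a,y)=M_a\varphi_{r_a}(y)\qquad\text{or}\qquad F_r(\varphi)=B(\varphi_{r'},\varphi_{r''}).
\]
Thus $g_r=F_r(g)$. We say that $\varphi:\Sigma^{S_r}\to\R^{w_r}$ is \emph{$\kappa$-dominated} if $\|\ip z\varphi\|_1\leq\kappa\|\ip z{g_r}\|_1$ for all $z\in\R^{w_r}$.

\begin{lemma}
\label{lem:edges}
Let $\varphi_t:\Sigma^{S_t}\to\R^{w_t}$ be given for each inner region $t$, and let $\varphi_\bot=0$. Put $\lambda_r(\varphi)=F_r(\varphi)$ at a read region, and $\lambda_r(\varphi)=B(\varphi_{r'},g_{r''})+B(g_{r'},\varphi_{r''})$ at a product region. Then:
\begin{enumerate}
\item[(i)] $\sum_{r\neq\bot}\lift{\lambda_r(\varphi)}r=\sum_{t\text{ inner}}\lift{\varphi_t}t$.
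\item[(ii)] $\cn{\lambda_r(\varphi)}r\leq\sum_{t\text{ inner}}\cn{\varphi_t}t$ for every $r\neq\bot$.
\item[(iii)] If $r$ is a product region and $\psi$ is $\kappa$-dominated at $r''$, then $\cn{B(\varphi_{r'},\psi)}r\leq\kappa\cn{\varphi_{r'}}{r'}$. The same holds with the children exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\lift{\lambda_r(\varphi)}r$ is a sum with one term for each edge from $r$ to an inner region $t$. For the edge labelled $a$ of a read region with variable $i$, the term is $\lift{\ind[x_i=a]M_a\varphi_t}r$. For a product region the terms are $\lift{B(\varphi_{r'},g_{r''})}r$ and $\lift{B(g_{r'},\varphi_{r''})}r$. By the definition of $k_t$, the term of an edge equals $\lift{\varphi_t}t$ on the inputs whose parse tree uses that edge, and vanishes elsewhere. A parse tree that contains $t$ uses exactly one edge into $t$. This proves (i) and (ii), and also $\cn{B(\varphi_{r'},g_{r''})}r\leq\cn{\varphi_{r'}}{r'}$.

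For (iii), fix $c\in C_r$ and $y'$. The map $v\mapsto\ip{k_r(c)}{B(\varphi_{r'}(y'),v)}$ is a linear form. Apply domination to it and sum over $c$ and $y'$. This gives $\cn{B(\varphi_{r'},\psi)}r\leq\kappa\cn{B(\varphi_{r'},g_{r''})}r$. \qed
\end{proof}

\noindent\textbf{Sampling. }
For each inner region $r$ we apply Theorem~\ref{thm:coreset} twice, with $\beta=1/(20s)$.

The first application is to $g_r$, and gives points $y_j$ with weights $\omega'_j$.

For the second, fix $y^0\in\Sigma^{S_r}$ and consider the vector function that equals $k_r(c)$ at $(c,y^0)$ for $c\in C_r$, and is zero elsewhere. Its coordinates are the lifts of $\ind[y=y^0]$ times the unit vectors. By Lemma~\ref{lem:lift} they have decision circuits with a common graph, which we stack. We apply Theorem~\ref{thm:coreset} and discard the points where the function is zero. This gives contexts $c_i\in C_r$ with weights $\omega_i$, each context having expected weight at most one.

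Let $m\geq1$ be a polynomial bound on the lengths of all these lists, and pad them to length $m$ with zero weights. For the region $r$, let $G$ be the $w_r\times m$ matrix with columns $\omega'_jg_r(y_j)$, and $K$ the $m\times w_r$ matrix with rows $\omega_ik_r(c_i)^\top$. With probability at least $9/10$, for all inner $r$ and all $z,v\in\R^{w_r}$,
\begin{equation}
\label{eq:core}
\tfrac12\|\ip z{g_r}\|_1\leq\|z^\top G\|_1\leq2\|\ip z{g_r}\|_1,
\qquad
\sum_{c\in C_r}|\ip{k_r(c)}v|\leq2\|Kv\|_1 .
\end{equation}
Define $Q_r,E_r:\Sigma^{S_r}\to\R^m$ by
\[
Q_r(y)=\big(\omega_iQ(c_i,y)\big)_i,\qquad E_r(y)=Q_r(y)-Kg_r(y)=\big(\omega_i(Q-P)(c_i,y)\big)_i .
\]
The bound on the expected weights gives $\E\sum_y\|E_r(y)\|_1\leq D\leq U$. Put $H=10sU$. By Markov's inequality, with probability at least $9/10$,
\begin{equation}
\label{eq:markov}
\sum_y\|E_r(y)\|_1\leq H\qquad\text{for all inner }r .
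\end{equation}
We assume \eqref{eq:core} and \eqref{eq:markov} from now on. They hold together with probability at least $4/5$.

\medskip
\noindent\textbf{The Copies. }
Put $\tau=200s^3mU/\varepsilon$, and note that $H\leq\tau$. For an inner region $r$, define the rational matrices
\[
A=KG,\qquad R=A^\top(AA^\top+\tau^2I)^{-1},\qquad L=GR,
\]
and the functions
\[
q_r=LQ_r,\qquad p_r=(I-LK)g_r,\qquad e_r=q_r+p_r-g_r=LE_r .
\]
At the root put $q_r=Q$, $p_r=0$ and $e_r=Q-P$. At the terminal put $q_\bot=1$ and $p_\bot=e_\bot=0$. In all cases $q_r+p_r=g_r+e_r$. For $r\neq\bot$, the function $q_r$ has a $T$-structured circuit of polynomial size, by Lemma~\ref{lem:closure}.

\begin{lemma}
\label{lem:bounds}
For every inner region $r$:
\begin{enumerate}
\item[(i)] $\cn{e_r}r\leq2mH$, and $e_r$ is $(H/\tau)$-dominated;
\item[(ii)] $\cn{p_r}r\leq2m^2\tau$;
\item[(iii)] $p_r$ and $q_r$ are $6m$-dominated.
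\end{enumerate}
\end{lemma}

\begin{proof}
A singular value $\sigma$ of $A$ corresponds to the singular values
\[
\frac\sigma{\sigma^2+\tau^2},\qquad\frac{\sigma^2}{\sigma^2+\tau^2},\qquad\frac{\tau^2}{\sigma^2+\tau^2},\qquad\frac{\sigma\tau^2}{\sigma^2+\tau^2}
\]
of $R$, $AR$, $I-RA$ and $A-ARA$. These matrices thus have spectral norms at most $1/(2\tau)$, $1$, $1$ and $\tau/2$ respectively.

(i) We have $Ke_r=ARE_r$. By \eqref{eq:core} and \eqref{eq:markov},
\[
\cn{e_r}r\leq2\sum_y\|ARE_r(y)\|_1\leq2\sqrt m\sum_y\|E_r(y)\|_1\leq2mH .
\]
For any $z$, the Cauchy--Schwarz inequality gives
\[
\|\ip z{e_r}\|_1=\sum_y|z^\top GRE_r(y)|\leq\|z^\top G\|_2\cdot\frac H{2\tau}\leq\frac H\tau\,\|\ip z{g_r}\|_1 .
\]

(ii) By \eqref{eq:core}, $\cn{p_r}r\leq2\sum_y\|K(I-LK)g_r(y)\|_1$. Apply the first inequality of \eqref{eq:core} to each row of $K(I-LK)$. The bound becomes four times the sum of the absolute entries of $K(I-LK)G=A-ARA$. There are $m^2$ entries, each of absolute value at most $\tau/2$.

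(iii) Since $(I-LK)G=G(I-RA)$, we get from \eqref{eq:core} that
\[
\|\ip z{p_r}\|_1\leq2\|z^\top G(I-RA)\|_1\leq2\sqrt m\,\|z^\top G\|_2\leq4m\,\|\ip z{g_r}\|_1 .
\]
Then $q_r=g_r+e_r-p_r$ is $(2+4m)$-dominated, because $H/\tau\leq1$. \qed
\end{proof}

The bounds $\cn{e_r}r\leq2mH$ and (ii) also hold at the root, where $\cn{e_r}r=D$ and $p_r=0$.

\medskip
\noindent\textbf{Main Proof. }
For each non-terminal region define the \emph{defect}
\[
d_r=q_r+p_r-F_r(q+p).
\]
Let $\xi_r=B(e_{r'},e_{r''})$ at a product region, and $\xi_r=0$ at a read region. Since $q+p=g+e$, expanding $F_r$ gives
\begin{equation}
\label{eq:local}
e_r=d_r+\lambda_r(e)+\xi_r .
\end{equation}
Lift \eqref{eq:local} at $r$ and sum over $r\neq\bot$. By Lemma~\ref{lem:edges}(i), the lifted terms $\lambda_r(e)$ cancel the lifted errors of all inner regions. Only the error at the root remains, so
\[
Q-P=\sum_{r\neq\bot}\lift{d_r}r+\sum_{r\neq\bot}\lift{\xi_r}r .
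\]
Lemmas~\ref{lem:edges}(iii) and~\ref{lem:bounds}(i) give $\cn{\xi_r}r\leq2mH^2/\tau$. Therefore
\begin{equation}
\label{eq:approx}
\Big\|\,Q-P-\sum_{r\neq\bot}\lift{d_r}r\,\Big\|_1\leq\frac{2smH^2}\tau=\varepsilon U .
\end{equation}
Moreover, by \eqref{eq:local} and Lemma~\ref{lem:edges}(ii),
\begin{equation}
\label{eq:defect}
\cn{d_r}r\leq2mH+2smH+2mH\leq6smH\leq\tau .
\end{equation}

It remains to split each defect into decision circuits. At a read region,
\[
d_r=\big[q_r-F_r(q)\big]+p_r-F_r(p),
\]
and at a product region,
\[
d_r=\big[q_r-F_r(q)\big]+p_r-B(p_{r'},q_{r''})-B(q_{r'},p_{r''})-B(p_{r'},p_{r''}).
\]
The bracket has a $T$-structured circuit of polynomial size, by Lemma~\ref{lem:closure}. Indeed, $F_r(q)$ is a linear image of $q_{r'}\otimes q_{r''}$, or a sum over $a$ of linear images of $\ind[x_i=a]\otimes q_{r_a}$. Each $p_t$ is a linear image of the subcircuit of $P$ at $t$. So the other pieces are decision circuits too, with at most one new read or product region on top. Let $u_1,\dots,u_J$ be the lifts of all the pieces, with their signs, so that $J\leq5s$. Lemma~\ref{lem:lift} computes them in polynomial time. Their sum is $\sum_r\lift{d_r}r$, and \eqref{eq:approx} is the first claim of the theorem.

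For the second claim, Lemmas~\ref{lem:edges} and~\ref{lem:bounds} show that
\begin{itemize}
\item $p_r$ has lifted norm at most $2m^2\tau$;
\item at a read region, $F_r(p)=\lambda_r(p)$ has lifted norm at most $2sm^2\tau$;
\item at a product region, each of the three products has lifted norm at most $6m\cdot2m^2\tau$.
\end{itemize}
The pieces outside the bracket thus contribute at most $48sm^3\tau$ for each region. The bracket is $d_r$ minus these pieces, so by \eqref{eq:defect} it contributes at most $49sm^3\tau$. Altogether
\[
\sum_j\|u_j\|_1\leq100s^2m^3\tau=\Gamma U,\qquad\text{where }\Gamma=2\cdot10^4\,s^5m^4/\varepsilon .
\]
This completes the proof. \qed

\end{document}
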